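\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\HH}{\mathcal H}\newcommand{\FF}{\mathcal F}\newcommand{\GG}{\mathcal G}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Om}{\Omega}\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Sharp density results for continuous frames without localization}
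\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a density theorem for continuous frames that requires no localization, and we show that its bounds are optimal. As an application we compute the exact critical densities for sampling and for interpolation in a large class of reproducing kernel Hilbert spaces whose kernels need not decay. The two densities coincide if and only if the kernel is localized.
\end{abstract}

\maketitle

\section{Introduction}

The dimension of a finite-dimensional vector space separates the sizes of independent sets from the sizes of spanning sets, and it is attained by both. Density theorems carry the first of these facts over to Riesz sequences and frames. The model is Landau's theorem~\cite{Lan}, proved by counting eigenvalues of concentration operators. Other methods were developed by Ramanathan and Steger~\cite{RS}, Balan et al.~\cite{BCHL}, and Nitzan and Olevskii~\cite{NO}. F\"uhr et al.~\cite{Fuhr} obtained a version for general reproducing kernel Hilbert spaces (RKHS), and Mitkovski and Ramirez~\cite[Theorem 3.2]{MR} obtained one for pairs of continuous frames satisfying a localization condition (L). More recently, Bownik and van Velthoven~\cite{BV1,BV2} constructed frames and Riesz sequences with density arbitrarily close to the critical one. They work on spaces that are doubling at large scales, and assume a formula for the frame measure which they deduce from localization.

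In this paper we determine what happens without localization. Our main result, Theorem~\ref{main}, replaces (L) by a domination condition that involves no decay, and gives the optimal density bounds under it. For a RKHS with a weak mean value property it leads to the identities
\[
\inf_{\La\text{ sampling}}D^-(\La)=\lim_{t\uparrow1}\liminf_B\frac{N_B(t)}{\la(B)},\qquad
\sup_{\Gamma\text{ interpolating}}D^+(\Gamma)=\lim_{t\downarrow0}\limsup_B\frac{N_B(t)}{\la(B)}
\]
(Theorem~\ref{rkhs}). Here $B$ runs over large balls, $N_B(t)$ counts the eigenvalues above $t$ of the concentration operator of $B$, and $\la(B)$ is its trace. It follows that the kernel localization assumed in~\cite[Theorem 4.2]{MR} is also \emph{necessary} for each of Landau's two inequalities, so that these inequalities are equivalent to each other. To build the extremal sets we prove that frames and Riesz sequences with density near $1$ exist with no localization or doubling hypothesis, and with explicit bounds (Theorem~\ref{select} and Corollary~\ref{near}). This strengthens the existence theorems of~\cite{BV1,BV2}.

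\section{Preliminaries}

Throughout, $\HH$ is a separable Hilbert space, $(X,d)$ is a separable metric space, and measures are Borel and $\sigma$-finite. We write $u\otimes u=\ip{\cdot}{u}u$, and $P_\FF$ is the orthogonal projection onto a closed subspace $\FF$. For a Borel family $f=\{f_x\}_{x\in(X,\mu)}$ in $\FF$ put
\[
S_f(\Om)=\int_\Om f_x\otimes f_x\,d\mu(x),\qquad S_f=S_f(X),
\]
the integral being taken weakly. The family is a \emph{continuous frame} for $\FF$ if $S_f$ is bounded and $S_f\ge A_fP_\FF$ for some $A_f>0$. It is \emph{Parseval} if $S_f=P_\FF$. Inverses of $S_f$ are taken on $\FF$, and $\tilde f_x=S_f^{-1}f_x$ is the canonical dual. The \emph{concentration operators} and the \emph{dimension measure} of $f$ are
\[
T_f(\Om)=S_f^{-1/2}S_f(\Om)S_f^{-1/2},\qquad
\tau_f(\Om)=\tr T_f(\Om)=\int_\Om\langle f_x,\tilde f_x\rangle\,d\mu(x).
\]
Averages of $\langle f_x,\tilde f_x\rangle$ are the basic quantities in~\cite{BCHL,MR,BV1}. By~\cite[Lemma 3.1]{MR}, for two frames $f,g$ of the same space, with measures $\mu,\nu$, condition (L) is equivalent to
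\begin{equation}\label{L}
\abs{\tau_f(B)-\tau_g(B)}=o\big((\mu+\nu)(B)\big).
\end{equation}
Here and below $B=B(a,r)$ is an open ball, and $o(\cdot)$ refers to $r\to\infty$ uniformly in $a$.

For bounded positive operators we write $\tr(UV)=\|U^{1/2}V^{1/2}\|_2^2\in[0,\infty]$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. This expression is symmetric, and it is additive and monotone in each argument. The counting measure of a sequence $\La$ is denoted by $n_\La$.

\begin{lem}\label{easy}
Let $f$ and $g$ be continuous frames for $\FF$ and $\GG$, with measures $\mu$ and $\nu$.
\begin{itemize}
\item[(i)] If $\nu=n_\La$, then $\tau_g\le n_\La$, with equality if $g$ is a Riesz basis for $\GG$.
\item[(ii)] Applying an invertible operator to $g$ does not change $\tau_g$.
\item[(iii)] $\tr(S_f(\Om)S_g(\Om'))=\int_\Om\int_{\Om'}\abs{\ip{f_y}{g_x}}^2d\nu(x)\,d\mu(y)$.
\end{itemize}
\end{lem}

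\begin{proof}
In (i), the matrix $(\ip{g_\gamma}{\tilde g_{\gamma'}})$ is an orthogonal projection, and it is the identity for a Riesz basis. For (ii), if $V:\GG\to V\GG$ is invertible, the new frame operator is $VS_gV^*$. Part (iii) follows from Tonelli's theorem.
\end{proof}

\subsection{Density of measures}
We call a measure $\la$ \emph{admissible} if it is finite on balls and $\inf_a\la(B(a,r))\to\infty$ as $r\to\infty$. It has the \emph{annular decay property} if $\la(B(a,r+\rho)\setminus B(a,r))=o(\la(B(a,r)))$ for every $\rho>0$. We abbreviate $\limsup_{r\to\infty}\sup_a$ by $\limsup_B$ and $\liminf_{r\to\infty}\inf_a$ by $\liminf_B$. As in~\cite{MR},
\[
D^+_\la(\nu)=\limsup_B\frac{\nu(B)}{\la(B)},\qquad
D^-_\la(\nu)=\liminf_B\frac{\nu(B)}{\la(B)},\qquad D_\la^\pm(\La)=D_\la^\pm(n_\La).
\]

\begin{definition}
Let $f$ be a continuous frame for $\HH$ such that $\la=\tau_f$ is admissible, and write $T_\Om=T_f(\Om)$. For $M\ge2$ and $0\le s\le1$ let
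\[
\psi_M^+(s)=\min(Ms,1),\qquad \psi_M^-(s)=1-\psi_M^+(1-s)=(1-M(1-s))_+,
\]
\[
\delta_M^+=\limsup_B\frac{\tr\psi_M^+(T_B)}{\la(B)},\qquad
\delta_M^-=\liminf_B\frac{\tr\psi_M^-(T_B)}{\la(B)},\qquad
\kappa=\limsup_B\frac{\tr(T_B-T_B^2)}{\la(B)}.
\]
The \emph{critical densities} of $f$ are $\delta^+=\sup_M\delta_M^+\in[1,\infty]$ and $\delta^-=\inf_M\delta_M^-\in[0,1]$.
\end{definition}

\section{Density results without localization}

We start with two lemmas. The first estimates the dimension measure using only the lower frame bound.

\begin{lem}\label{spectral}
Let $g$ be a continuous frame for $\GG$ with lower bound $A$. For every Borel set $\Om$,
\begin{equation}\label{sandwich}
\tr\big(P_\GG-A^{-1}S_g(\Om^c)\big)_+\le\tau_g(\Om)\le\tr\min\big(A^{-1}S_g(\Om),1\big).
\end{equation}
Consequently, for every orthogonal projection $\Pi$ of finite rank,
\begin{align}
\tau_g(\Om)&\le\rk\Pi+A^{-1}\tr\big(S_g(\Om)(\Id-\Pi)\big),\label{up}\\
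\tau_g(\Om)&\ge\rk\Pi-A^{-1}\tr\big(S_g(\Om^c)\Pi\big)\qquad\text{if }\GG=\HH.\label{low}
\end{align}
\end{lem}

\begin{proof}
For \eqref{sandwich} we work in $\GG$ and rescale so that $A=1$. For a self-adjoint $Y$ let $n(Y,t)$ be the rank of its spectral projection on $(t,\infty)$. This is the supremum of the dimensions of subspaces on which $\ip{Yh}{h}>t\norm h^2$ for $h\neq0$, and $\tr\min(Y_+,1)=\int_0^1n(Y,t)\,dt$. Since $S_g\ge\Id$, for $0<t<1$ we have
\[
\ip{S_g(\Om^c)h}{h}<(1-t)\norm h^2\ \Longrightarrow\
\ip{S_g(\Om)h}{h}>t\ip{S_gh}{h}\ \Longrightarrow\
\ip{S_g(\Om)h}{h}>t\norm h^2 .
\]
The middle inequality says that $\ip{T_g(\Om)u}{u}>t\norm u^2$ for $u=S_g^{1/2}h$. Therefore
\[
n(\Id-S_g(\Om^c),t)\le n(T_g(\Om),t)\le n(S_g(\Om),t),
\]
and integration gives \eqref{sandwich}. For \eqref{up}, let $U=\min(A^{-1}S_g(\Om),1)$ and write $\tr U=\tr(U\Pi)+\tr(U(\Id-\Pi))$. For \eqref{low}, use $\tr Y_+\ge\tr(\Pi Y\Pi)$.
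\end{proof}

The second lemma produces the extremal frames. Given $w>0$ and a Borel set $W$, let $f^{w,W}$ be the family $f$ with its measure multiplied by $w$ on $W$. We call it a \emph{reweighting} of $f$. It is again a continuous frame.

\begin{lem}\label{reweight}
Let $f$ be a continuous frame for $\HH$ with $\la=\tau_f$ admissible. Let $w>0$ and $\varphi_w(s)=ws/(1-s+ws)$. Every sequence of balls with radii tending to infinity has a subsequence $(B_n)$ such that, for some reweighting $g=f^{w,W}$,
\[
\lim_{n\to\infty}\frac{\tau_g(B_n)-\tr\varphi_w(T_{B_n})}{\la(B_n)}=0 .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{easy}(ii) we may assume that $f$ is Parseval, so $T_\Om=S_f(\Om)$. Put $Q_1=\emptyset$. Given $Q_n$, choose $B_n$ from the sequence with $\la(B_n)\ge n(\la(Q_n)+1)$. Since $\Om\mapsto\tr(T_{B_n}T_\Om)$ is a finite measure, there is a ball $Q_{n+1}\supseteq Q_n\cup B_n$ with $\tr(T_{B_n}T_{Q_{n+1}^c})\le1$. Let $W=\bigcup_n(B_n\setminus Q_n)$.

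Fix $n$ and write $T=T_{B_n}$. We have $B_n\setminus W\subseteq Q_n$ and $W\setminus B_n\subseteq Q_n\cup Q_{n+1}^c$. If $\Om$ is either of these two differences, then
\[
\|T^{1/2}T_\Om\|_2^2\le\tr(TT_\Om)\le\la(Q_n)+1\le\la(B_n)/n .
\]
Thus $\Delta=T_W-T$ satisfies $\|T^{1/2}\Delta\|_2\le2(\la(B_n)/n)^{1/2}$.

The operators $S_g=\Id+(w-1)T_W$ and $S_0=\Id+(w-1)T$ are both at least $\min(w,1)\Id$, and $S_0$ commutes with $T$. The resolvent identity and the Cauchy--Schwarz inequality give
\[
\abs{\tr(TS_g^{-1})-\tr(TS_0^{-1})}
=\abs{w-1}\,\big|\tr(T^{1/2}S_0^{-1}\,T^{1/2}\Delta S_g^{-1})\big|\le C_w\la(B_n)/\sqrt n .
\]
Finally, $w\tr(TS_0^{-1})=\tr\varphi_w(T)$, and
\[
\tau_g(B_n)=w\tr(TS_g^{-1})+(1-w)\tr(T_{B_n\setminus W}S_g^{-1}),
\]
where the last term is at most $C_w\la(B_n)/n$ in absolute value.
\end{proof}

\begin{definition}
Let $f$ be a continuous frame for $\HH$ with $\la=\tau_f$ admissible, and let $g$ be a continuous frame for a closed subspace. We consider two \emph{domination} conditions.
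\begin{itemize}
\item[(D$^+$)] For every $\eps>0$ there is $M$ such that, for all balls $B$ of large enough radius,
\[
S_g(B)\le MS_f(B)+E\quad\text{for some $E\ge0$ with }\tr E\le\eps\la(B).
\]
\item[(D$^-$)] The same, with the operator inequality $S_g(B^c)\le MS_f(B^c)+E$.
\end{itemize}
\end{definition}

These conditions impose no decay. For instance, every reweighting of every $f$ satisfies both, with $E=0$.

\begin{thm}\label{main}
Let $f$ be a continuous frame for $\HH$ such that $\la=\tau_f$ is admissible.
\begin{itemize}
\item[(i)] Let $g$ be a continuous frame for a closed subspace $\GG$. If \textup{(D$^+$)} holds, then $D_\la^+(\tau_g)\le\delta^+$. If $\GG=\HH$ and \textup{(D$^-$)} holds, then $D_\la^-(\tau_g)\ge\delta^-$.
\item[(ii)] Both bounds are optimal for every $f$. Already as $g$ runs over the reweightings of $f$,
\[
\sup_gD_\la^+(\tau_g)=\delta^+,\qquad \inf_gD_\la^-(\tau_g)=\delta^- .
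\]
\item[(iii)] We have $\delta^-\le1-\kappa$ and $\delta^+\ge1+\kappa$. The conditions $\kappa=0$, $\delta^-=1$ and $\delta^+=1$ are equivalent. They hold if and only if $D_\la^\pm(\tau_g)=1$ for every continuous frame $g$ for $\HH$ satisfying \textup{(D$^+$)} and \textup{(D$^-$)}.
\end{itemize}
\end{thm}

\begin{proof}
Applying $S_f^{-1/2}$ to both frames preserves the hypotheses and the conclusions, so we assume that $S_f(\Om)=T_\Om$.

(i) This part adapts Landau's argument~\cite{Lan}. Let $\eps>0$. By (D$^+$) there is $M\ge2$ such that $A_g^{-1}S_g(B)\le MT_B+E$ with $\tr E\le\eps\la(B)$ for all large $B$. Take for $\Pi$ in \eqref{up} the spectral projection of $T_B$ on $(1/M,1]$. Then
\[
\tau_g(B)\le\rk\Pi+M\tr(T_B(\Id-\Pi))+\tr E\le\tr\psi_M^+(T_B)+\eps\la(B).
\]
Hence $D^+_\la(\tau_g)\le\delta^++\eps$. Under (D$^-$) we have $A_g^{-1}S_g(B^c)\le M(\Id-T_B)+E$ instead. Take for $\Pi$ in \eqref{low} the spectral projection on $(1-1/M,1]$. Then
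\[
\tau_g(B)\ge\rk\Pi-M\tr((\Id-T_B)\Pi)-\tr E\ge\tr\psi_M^-(T_B)-\eps\la(B),
\]
and $D^-_\la(\tau_g)\ge\delta^--\eps$.

(ii) For $0\le s\le1$ we claim that
\begin{equation}\label{phi}
\frac{w}{w+M}\,\psi_M^+(s)\le\varphi_w(s)\le\psi_M^-(s)+2Mws .
\end{equation}
The left inequality follows from $\varphi_w(s)\ge ws/(1+ws)$ when $s\le1/M$, and then by monotonicity for all $s$. If $s\le1/2$, the right one holds because $\varphi_w(s)\le2ws$. If $s\ge1/2$, the left inequality gives
\[
1-\varphi_w(s)=\varphi_{1/w}(1-s)\ge\frac{\psi_M^+(1-s)}{1+Mw}\ge1-\psi_M^-(s)-Mw,
\]
and $Mw\le2Mws$. This proves \eqref{phi}.

Apply Lemma~\ref{reweight} to a sequence of balls realizing $\delta_M^+$. By \eqref{phi} we get a reweighting with $D_\la^+(\tau_g)\ge\frac{w}{w+M}\delta_M^+$. A sequence realizing $\delta^-_M$ gives a reweighting with $D_\la^-(\tau_g)\le\delta_M^-+2Mw$. Let $w\to\infty$ in the first case and $w\to0$ in the second. Since $M$ is arbitrary, (ii) follows from this and (i).

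(iii) We have $\psi_M^+(s)-s=\min((M-1)s,1-s)$, which lies between $s(1-s)$ and $Ms(1-s)$. By symmetry so does $s-\psi_M^-(s)$. Hence
\[
\kappa\le\delta_M^+-1\le M\kappa,\qquad \kappa\le1-\delta_M^-\le M\kappa .
\]
This gives the first two assertions. The last one follows from (i) and (ii).
\end{proof}

The next two results relate the theorem to the localized case. The first is a one-sided, non-asymptotic comparison, valid for an arbitrary pair of subspaces. Error terms of this quadratic type go back to~\cite{Lan}; see also~\cite{PV} for coherent systems.

\begin{prop}\label{compare}
Let $f,g$ be continuous frames for $\FF,\GG$, with measures $\mu,\nu$. For all Borel sets $\Om$ and $\Om'$,
\[
\tau_f(\Om)\le\tau_g(\Om')+\frac1{A_fA_g}\int_\Om\int_{X\setminus\Om'}\abs{\ip{f_y}{g_x}}^2d\nu(x)\,d\mu(y)
+\frac1{A_f}\int_\Om\operatorname{dist}(f_y,\GG)^2d\mu(y).
\]
\end{prop}

\begin{proof}
Let $U=A_f^{-1}S_f(\Om)$ and $V=A_g^{-1}S_g(X\setminus\Om')+\Id-P_\GG$. The two integrals add up to $\tr(UV)$. Put $U_1=\min(U,1)$ and $V_1=\min(V,1)$. By \eqref{sandwich}, $\tau_f(\Om)\le\tr U_1$ and $\tr(\Id-V_1)\le\tau_g(\Om')$. It remains to note that
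\[
\tr U_1=\tr(U_1(\Id-V_1))+\tr(U_1V_1)\le\tr(\Id-V_1)+\tr(UV).\qedhere
\]
\end{proof}

In~\cite{MR}, condition (L) is verified through Proposition 3.3 there, which asks that both frames be bounded and that two double integrals be small. For nested subspaces, as in all the applications in~\cite{MR}, Proposition~\ref{compare} shows that each density inequality needs only one of these integrals, and no boundedness. When both integrals are small we are in the case $\kappa=0$ of Theorem~\ref{main}.

\begin{prop}
Let $f,g$ be continuous frames for $\HH$ with $\la=\tau_f$ admissible. Suppose that
\[
\tr(S_f(B)S_g(B^c))+\tr(S_f(B^c)S_g(B))=o(\la(B)).
\]
Then $\kappa=0$, and $g$ satisfies \textup{(D$^\pm$)} with respect to $\tilde f$, which has the same concentration operators as $f$.
\end{prop}

\begin{proof}
The hypothesis persists when $S_f$ is replaced by $S_{f'}$ for a reweighting $f'$ of $f$. Proposition~\ref{compare}, used in both directions, gives $\tau_{f'}(B)=\tau_g(B)+o(\la(B))$. As this includes $f'=f$, we get $D^\pm_\la(\tau_{f'})=1$. Hence $\kappa=0$ by Theorem~\ref{main}.

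Next let $\Om$ be $B$ or $B^c$, and put $F=S_f(\Om)$, $F'=S_f(\Om^c)$, $Y=S_g(\Om)$. Then
\[
S_fYS_f\le2FYF+2F'YF'\le2\norm{S_f}\norm{S_g}F+2F'YF',
\]
and $\tr(F'YF')\le\norm{S_f}\tr(F'Y)=o(\la(B))$. Multiply by $S_f^{-1}$ on both sides and use $S_{\tilde f}(\Om)=S_f^{-1}FS_f^{-1}$. This formula also gives $T_{\tilde f}=T_f$.
\end{proof}

\section{Selection results for continuous frames}

To turn the extremal frames of Theorem~\ref{main} into sets of points, we show that a dimension measure can be approximated by the counting measure of a frame, and by that of a Riesz sequence. We use the barrier method of Marcus, Spielman and Srivastava~\cite{MSS}, applied to principal submatrices as in Ravichandran~\cite{Rav}. Chen and Liu~\cite{CL} have recently proved a finite-dimensional restricted invertibility theorem with prescribed group cardinalities, also by a multivariate barrier estimate for repeated derivatives. We therefore claim no priority for the finite-dimensional content of Lemma~\ref{barrier} and Proposition~\ref{block}. We prove them in the form we need.

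A real polynomial $p(z_1,\dots,z_N)$ is \emph{stable} if it does not vanish when all $\operatorname{Im}z_j>0$. A point $z\in\R^N$ is \emph{above the roots} of $p$ if $p>0$ on $z+[0,\infty)^N$. Put $\Phi_p^i=\partial_ip/p$. We use the following facts from~\cite[Sections 3 and 5]{MSS}.
\begin{itemize}
\item[(S1)] Differentiating, identifying variables, or fixing a variable at a real value turns a stable polynomial into a stable polynomial or zero. In one variable, stable means real-rooted.
\item[(S2)] If $z$ is above the roots of a stable $p$, then $s\mapsto\Phi_p^i(z+se_j)$ is nonincreasing and convex on $[0,\infty)$ for all $i,j$.
\item[(S3)] Let $q_1,\dots,q_n$ be polynomials in one variable with the same positive degree and positive leading coefficients. If all their convex combinations are real-rooted, then the largest root of some $q_i$ is at most the largest root of $\sum_i q_i$.
\end{itemize}

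\begin{lem}\label{barrier}
Let $z$ be above the roots of a stable $p$. Suppose that $m\ge1$, $\partial_j^mp\not\equiv0$, $\phi>0$ and $\Phi_p^j(z)\le\phi$. Then $z'=z-\frac{m-1}{\phi}e_j$ is above the roots of $\partial_j^mp$, and $\Phi^i_{\partial_j^mp}(z')\le\Phi_p^i(z)$ for all $i$.
\end{lem}

\begin{proof}
Let $u$ be above the roots of a stable $q$. For $u'\ge u$ the polynomial $s\mapsto q(u'+se_j)$ has only negative roots, and $\Phi_q^j(u')\ge0$ is the sum of the reciprocals of their absolute values. We make three observations.

(a) \emph{If $\partial_jq\not\equiv0$, then $u$ is above the roots of $\partial_jq$.} Otherwise $\Phi_q^j(u')=0$ for some $u'\ge u$. By (S2), $\partial_jq$ would then vanish on an orthant.

(b) \emph{If $t>0$ and $q>0$ on the segment from $u$ to $u-te_j$, then $u-te_j$ is above the roots of $q$.} Suppose that $s>0$ and $s\Phi_q^j(u)<1$. By (S2), $s\Phi_q^j(u')<1$ for all $u'\ge u$, and so $q(u'-se_j)>0$. Thus $u-se_j$ is above the roots. Since $\Phi_q^j$ is bounded on the segment, finitely many such steps suffice.

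(c) \emph{If $\partial_jq\not\equiv0$ and $\Phi_q^j(u)\le\phi$, then $u^*=u-e_j/\phi$ is above the roots of $\partial_jq$ and $\Phi^j_{\partial_jq}(u^*)\le\phi$.} This rests on a known one-variable estimate (see~\cite{MSS2,Rav}). Let $h(s)=q(u+se_j/\phi)$. By (a) and (b) it is enough to show that $h'>0$ on $[-1,0]$ and $h''(-1)\le h'(-1)$. By (a), $\deg h\ge1$, and the case $\deg h=1$ is clear. Otherwise the roots $-a_l$ of $h$ satisfy $\sum1/a_l\le1$, so all $a_l>1$ and $h'>0$ on $[-1,0]$. Put $y_l=1/(a_l-1)$ and $Y=\sum y_l$. Since $y_l/(1+y_l)=1/a_l$,
\[
Y^2\le\sum_l\frac{y_l}{1+y_l}\sum_ly_l(1+y_l)\le Y+\sum_ly_l^2 .
\]
Hence $h''(-1)/h'(-1)=Y-Y^{-1}\sum y_l^2\le1$.

Now put $p_l=\partial_j^lp$ and $z_l=z-le_j/\phi$. By (a), (c) and induction, for $0\le l\le m-1$ the point $z_l$ is above the roots of $p_l$ and $p_{l+1}$, and $0<\Phi_{p_l}^j(z_l)\le\phi$. We have $p_{l+1}=p_l\Phi_{p_l}^j$ and $\partial_i\Phi^j_{p_l}=\partial_j\Phi^i_{p_l}$. So monotonicity and convexity give
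\[
\Phi_{p_{l+1}}^i(z_l)=\Phi_{p_l}^i(z_l)+\frac{\partial_j\Phi_{p_l}^i(z_l)}{\Phi_{p_l}^j(z_l)}
\le\Phi_{p_l}^i(z_l)+\frac1\phi\,\partial_j\Phi_{p_l}^i(z_l)\le\Phi_{p_l}^i(z_{l-1}).
\]
Therefore $\Phi_{p_m}^i(z_{m-1})\le\Phi_p^i(z_{-1})\le\Phi_p^i(z)$.
\end{proof}

\begin{prop}\label{block}
Let a countable set $I$ be partitioned into finite blocks $I_j$, and let $0\le G\le\Id$ on $\ell^2(I)$. For $b,c>0$ put
\[
n_j=\#I_j,\qquad t_j=\sum_{i\in I_j}G_{ii},\qquad \phi_j=\frac{n_j-t_j}{b}+\frac{t_j}{1+b}.
\]
There is $J\subseteq I$ such that the compression $G_J$ of $G$ to $\ell^2(J)$ satisfies $G_J\ge c\,\Id$, and
\[
\#(I_j\setminus J)\le(b+c)\phi_j+2\qquad\text{for all }j .
\]
\end{prop}

\begin{proof}
Suppose the result is known for finitely many blocks. Apply it to the first $N$ blocks, and pass to a subsequence of $N$ along which each $J\cap I_j$ is eventually constant. The limit set works, since $G_J\ge c\,\Id$ can be tested on finitely supported vectors. So we assume that $I$ is finite. Let $m_j=1+\lceil(b+c)\phi_j\rceil$. Blocks with $m_j\ge n_j$ may be discarded entirely, so we also assume that $m_j<n_j$ for all $j$.

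For $J\subseteq I$ let $p_J(z)=\det(G_J+Z_J)$, where $Z$ is diagonal and equals $z_j$ on $I_j$. This is a real polynomial whose term of top degree is $\prod_jz_j^{\#(J\cap I_j)}$. If all $\operatorname{Im}z_j>0$, then $Y=G_J+Z_J$ has positive definite imaginary part. So $Y$ is invertible and $Y^{-1}$ has negative definite imaginary part. It follows that $p_J$ is stable, and so is every convex combination
\begin{equation}\label{comb}
\sum_{i\in J}\alpha_ip_{J\setminus\{i\}}=\det Y\sum_{i\in J}\alpha_i(Y^{-1})_{ii}.
\end{equation}

The point $(b,\dots,b)$ is above the roots of $p_I$. At this point
\[
\Phi_{p_I}^j=\sum_{i\in I_j}\big((G+b)^{-1}\big)_{ii}\le\phi_j,
\]
because $(s+b)^{-1}\le(1-s)/b+s/(1+b)$ on $[0,1]$. Apply Lemma~\ref{barrier} to each variable in turn. The point with coordinates $b-(m_j-1)/\phi_j\le-c$ is then above the roots of $\partial^mp_I$, where $m=(m_j)$. Thus, writing $q_{J,m}(x)=(\partial^mp_J)(x,\dots,x)$, all roots of $q_{I,m}$ are less than $-c$.

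If $m_j\ge1$, then $q_{I,m}=\sum_{i\in I_j}q_{I\setminus\{i\},m-e_j}$. By \eqref{comb} and (S1), the summands satisfy the hypotheses of (S3). So one of them has all its roots less than $-c$. Repeat this step until no derivatives are left. We obtain $J$ with $\#(I_j\setminus J)=m_j$ such that all roots of $\det(G_J+x)$ are less than $-c$.
\end{proof}

We pass from Riesz sequences to frames by taking Naimark complements, as in~\cite{BCMS,BV2}. Let $\{u_i\}_{i\in I}$ be a frame with lower bound $A$ and analysis operator $C$, and let $P$ be the orthogonal projection of $\ell^2(I)$ onto the range of $C$. Then $P_{ii}=\ip{u_i}{\tilde u_i}$ and $CC^*\ge AP$. If $0<c\le1$ and $(\Id-P)_J\ge c\,\Id$, then $\norm{1_JP}^2\le1-c$. Hence
\begin{equation}\label{naimark}
\sum_{i\notin J}\abs{\ip h{u_i}}^2\ge c\norm{Ch}^2\ge cA\norm h^2 .
\end{equation}

\begin{cor}\label{discrete}
Let $\{u_i\}_{i\in I}$ be a frame with lower bound $A$. Partition $I$ into finite blocks $I_j$, put $\tau_j=\sum_{i\in I_j}\ip{u_i}{\tilde u_i}$, and let $0<\eps<1$. The frame contains
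\begin{itemize}
\item[(i)] a Riesz sequence with at least $\tau_j-\eps\#I_j-2$ elements in each block,
\item[(ii)] a frame with at most $\tau_j+\eps\#I_j+2$ elements in each block,
\end{itemize}
both with lower bound $\eps^2A$.
\end{cor}

\begin{proof}
For $b=\eps$ and $c=\eps^2$ we have $(b+c)\phi_j=n_j-t_j+\eps n_j$. Apply Proposition~\ref{block} to $G=P$ for (i). For (ii), apply it to $G=\Id-P$ and use \eqref{naimark}.
\end{proof}

For continuous frames we need Bownik's nearly tight form of the Freeman--Speegle discretization theorem~\cite{FS}; see \cite[Corollary 7.7]{Bow} or \cite[Theorem 2.1]{BV1}. After renaming constants, and repeating the sequence if necessary, it gives the following.
\begin{itemize}
\item[(B)] There is an absolute constant $C_0$ with this property. If $\{v_x\}$ is a continuous Parseval frame with $\norm{v_x}^2\le2$, and $0<\theta\le1/2$, then there are a sequence $(x_i)$, possibly with repetitions, and $L\in[2,C_0\theta^{-2}]$ such that
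\[
(1-\theta)L\,\Id\le\sum_iv_{x_i}\otimes v_{x_i}\le L\,\Id .
\]
\end{itemize}

\begin{thm}\label{select}
Let $\{k_x\}_{x\in(X,\la)}$ be a continuous Parseval frame for $\HH$ consisting of unit vectors. Let $\{X_j\}$ be a countable Borel partition of $X$ with $1\le\la(X_j)<\infty$, and let $0<\eta<\eps<1$. There are sequences $\Gamma$ and $\La$ in $X$ with
\[
n_\Gamma(X_j)\ge(1-\eps)^2\la(X_j)-2,\qquad n_\La(X_j)\le(1+\eps)^2\la(X_j)+2\qquad\text{for all }j,
\]
such that $\{k_\gamma\}_{\gamma\in\Gamma}$ is a Riesz sequence and $\{k_\gamma\}_{\gamma\in\La}$ is a frame for $\HH$. Both have bounds $\eta^2$ and $4C_0(\eps-\eta)^{-2}$.
\end{thm}

\begin{proof}
For $x\in X_j$ let $v_{x,\pm}=k_x\oplus(\pm\la(X_j)^{-1/2}e_j)$, where $(e_j)$ is an orthonormal basis of an auxiliary space. If each sign has weight $1/2$, these vectors form a continuous Parseval frame for the direct sum. Apply (B) with $\theta=(\eps-\eta)/2$, and test the result on $\HH$ and on each $e_j$. We obtain points $(x_i)_{i\in I}$ such that, with $u_i=k_{x_i}$, $I_j=\{i:x_i\in X_j\}$ and $L'=(1-\theta)L\ge1$,
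\[
L'\,\Id\le\sum_iu_i\otimes u_i\le L\,\Id,\qquad L'\la(X_j)\le n_j\le L\la(X_j).
\]

To find $\Gamma$, apply Proposition~\ref{block} to the Gram matrix of $(u_i)$ divided by $L$, with $b=\eta/(1-\eta)$ and $c=\eta^2/L$. Then $\{u_i\}_{i\in J}$ has lower Riesz bound $\eta^2$. Here $t_j=n_j/L$ and $b\phi_j=n_j-(1-\eta)t_j$, so
\[
n_j-(b+c)\phi_j\ge(1-\eta)t_j-\frac{cn_j}{b}=(1-\eta)^2t_j\ge(1-\eta)^2(1-\theta)\la(X_j)\ge(1-\eps)^2\la(X_j).
\]

To find $\La$, apply Proposition~\ref{block} to $\Id-P$, with $b=\eta/L'$ and $c=\eta^2/L'$. By \eqref{naimark}, $\{u_i\}_{i\notin J}$ has lower frame bound $\eta^2$. Since $P_{ii}\le1/L'$, we have $\phi_j\le n_j/\eta+n_j$, so
\[
(b+c)\phi_j\le(1+\eta)^2\frac{n_j}{L'}\le\frac{(1+\eta)^2}{1-\theta}\la(X_j)\le(1+\eps)^2\la(X_j).
\]
Both families have upper bound $L$.
\end{proof}

As $\eta\to\eps$, the relation between size and lower bound is the one familiar from~\cite{SS,BSS} for a single block in finite dimensions. A point occurs in $\La$ at most $L$ times, so deleting repetitions leaves a frame.

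\begin{cor}\label{near}
Let $f$ be any continuous frame for $\HH$ such that $\tau=\tau_f$ is admissible and has the annular decay property. For every $\eps>0$ there are sets $\La,\Gamma\subseteq\{x:f_x\ne0\}$ with
\[
D_\tau^+(\La)\le1+\eps,\qquad D_\tau^-(\Gamma)\ge1-\eps,
\]
on which the vectors $f_x/\norm{f_x}$ form a frame for $\HH$ and a Riesz sequence, respectively.
\end{cor}

\begin{proof}
The set $\{x:f_x=0\}$ is $\tau$-null. On its complement the vectors $k_x=S_f^{-1/2}f_x/\|S_f^{-1/2}f_x\|$ form a continuous Parseval frame with respect to $\tau$. They yield frames and Riesz sequences on the same sets as $f_x/\norm{f_x}$. A maximal $2R$-separated set $\{a_j\}$ gives a Borel partition with $B(a_j,R)\subseteq X_j\subseteq B(a_j,2R)$. For large $R$ all $\tau(X_j)$ are large. So Theorem~\ref{select}, used with a smaller $\eps$, gives $n_\La(X_j)\le(1+\eps)\tau(X_j)$ and $n_\Gamma(X_j)\ge(1-\eps)\tau(X_j)$. Summing over cells,
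\[
n_\La(B(a,r))\le(1+\eps)\tau(B(a,r+4R)),\qquad n_\Gamma(B(a,r))\ge(1-\eps)\tau(B(a,r-4R)).
\]
Annular decay completes the proof.
\end{proof}

\section{Application: Exact critical densities in RKHS}

Let $\HH$ be a RKHS on $X$ with kernels $K_x\ne0$. Put $k_x=K_x/\norm{K_x}$. We assume the following.
\begin{itemize}
\item[(A1)] The functions in $\HH$ are Borel, and $\HH$ embeds isometrically into $L^2(X,\sigma)$. Thus $k=\{k_x\}$ is a continuous Parseval frame with respect to $d\la=\norm{K_x}^2d\sigma$, and $\tau_k=\la$.
\item[(A2)] The measure $\la$ is admissible, has the annular decay property, and $\sup_a\la(B(a,r))<\infty$ for every $r$.
\item[(A3)] (Weak mean value property) There is a bounded nonincreasing $\omega:\R\to[0,\infty)$ such that
\[
\abs{\ip h{k_x}}^2\le\int_X\omega(d(x,y))\abs{\ip h{k_y}}^2d\la(y)\qquad(h\in\HH,\ x\in X),
\]
and $\sup_x\int_{B(x,R)^c}\omega(d(x,y)-\rho)\,d\la(y)\to0$ as $R\to\infty$, for every $\rho\ge0$.
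\end{itemize}
The mean value property of~\cite[Theorem 4.2]{MR} gives (A3) with $\omega=C_r1_{(-\infty,r)}$. Condition (A3) does not force the kernel to decay, as Section~\ref{example} shows. Since $\la(X)=\infty$, it does force $\omega(R)\to0$.

A set is \emph{sampling} if its normalized kernels form a frame for $\HH$, and \emph{interpolating} if they form a Riesz sequence. We write $D^\pm=D^\pm_\la$. The symbols $T_\Om$, $\delta^\pm$ and $\kappa$ refer to $k$, and $N_B(t)$ is the number of eigenvalues of $T_B$ greater than $t$.

\begin{lem}\label{dom}
If $g=\{k_\gamma\}_{\gamma\in\La}$ is a Bessel sequence, then $D^+(\La)<\infty$, and $g$ satisfies the inequalities in \textup{(D$^+$)} and \textup{(D$^-$)} with respect to $k$.
\end{lem}

\begin{proof}
Choose $\rho>0$ with $\omega(\rho)\le1/2$. Taking $h=k_\gamma$ and $x=\gamma$ in (A3) gives
\[
1\le2\omega(0)\int_{B(\gamma,\rho)}\abs{\ip{k_x}{k_\gamma}}^2d\la(x).
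\]
By the Bessel property, there is then $C$ such that for every Borel $\chi\ge0$
\[
\sum_{\gamma\in\La}\ \inf_{B(\gamma,\rho)}\chi\le C\int_X\chi\,d\la .
\]
In particular $n_\La(B(a,r))\le C\la(B(a,r+\rho))$, so $D^+(\La)\le C$. Also
\[
\zeta(R):=\sup_y\sum_{d(\gamma,y)\ge R}\omega(d(\gamma,y))\le C\sup_y\int_{d(x,y)\ge R-\rho}\omega(d(x,y)-\rho)\,d\la(x).
\]
By (A2) and (A3), $M=\zeta(0)$ is finite and $\zeta(R)\to0$.

Put $\Theta_\Om(y)=\sum_{\gamma\in\La\cap\Om}\omega(d(\gamma,y))\le M$. Summing (A3) over $\La\cap\Om$ gives
\[
S_g(\Om)\le MT_\Om+E_\Om,\qquad E_\Om=\int_{\Om^c}\Theta_\Om(y)\,k_y\otimes k_y\,d\la(y).
\]
For $B=B(a,r)$ with $r>R$ we have
\begin{align*}
\tr E_{B^c}&\le M\la(B\setminus B(a,r-R))+\zeta(R)\la(B),\\
\tr E_B&\le M\la(B(a,r+R)\setminus B)+n_\La(B)\sup_x\int_{B(x,R)^c}\omega(d(x,y))\,d\la(y).
\end{align*}
Both are at most $\eps\la(B)$ if we take first $R$ and then $r$ large.
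\end{proof}

\begin{thm}\label{rkhs}
Under \textup{(A1)--(A3)},
\begin{align*}
\inf_{\La\textup{ sampling}}D^-(\La)&=\delta^-=\lim_{t\uparrow1}\liminf_B\frac{N_B(t)}{\la(B)},\\
\sup_{\Gamma\textup{ interpolating}}D^+(\Gamma)&=\delta^+=\lim_{t\downarrow0}\limsup_B\frac{N_B(t)}{\la(B)}.
\end{align*}
Moreover, the following are equivalent.
\begin{itemize}
\item[(a)] $\int_B\int_{B^c}\abs{\ip{k_x}{k_y}}^2d\la(x)\,d\la(y)=o(\la(B))$.
\item[(b)] Every sampling set has $D^-(\La)\ge1$.
\item[(c)] Every interpolating set has $D^+(\Gamma)\le1$.
\item[(d)] $D^+(\Gamma)\le D^-(\La)$ whenever $\Gamma$ is interpolating and $\La$ is sampling.
\item[(e)] For every sampling set $\La$, the frames $k$ and $\{k_\gamma\}_{\gamma\in\La}$ satisfy \textup{(L)}.
\end{itemize}
\end{thm}

\begin{proof}
Lemma~\ref{dom}, Lemma~\ref{easy}(i) and Theorem~\ref{main}(i) give $D^-(\La)\ge\delta^-$ for sampling sets and $D^+(\Gamma)\le\delta^+$ for interpolating sets.

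Conversely, let $g$ be a reweighting of $k$. The measure $\tau_g$ lies between two positive multiples of $\la$, so it is admissible and has the annular decay property. Corollary~\ref{near}, applied to $g$, gives a sampling set $\La$ and an interpolating set $\Gamma$ with
\[
D^-(\La)\le(1+\eps)D_\la^-(\tau_g),\qquad D^+(\Gamma)\ge(1-\eps)D_\la^+(\tau_g).
\]
By Theorem~\ref{main}(ii), the infimum is $\delta^-$ and the supremum is $\delta^+$.

We next express these numbers through $N_B$. The formula for $\delta^-$ follows from
\[
(1-M(1-t))1_{(t,1]}\le\psi_M^-\le1_{(1-1/M,1]}.
\]
Since $\psi_M^+\ge1_{(1/M,1]}$, the stated limit for $\delta^+$ is at most $\delta^+$. For the reverse inequality let $\Pi$ be the spectral projection of $T_B$ on $[0,t]$. If $x\in B(a,r-R)$ and $h$ is a unit vector in the range of $\Pi$, then (A3) gives $\abs{\ip h{k_x}}^2\le\omega(0)t+\omega(R)$. So $\norm{\Pi k_x}^2$ has the same bound. As $\tr(T_B\Pi)=\int_B\norm{\Pi k_x}^2d\la(x)$, we get
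\[
\tr\psi_M^+(T_B)\le N_B(t)+M\big(\omega(0)t+\omega(R)\big)\la(B)+M\la(B\setminus B(a,r-R)).
\]
Divide by $\la(B)$ and let $r\to\infty$, $R\to\infty$, $t\to0$ and $M\to\infty$, in this order.

The integral in (a) equals $\tr(T_B-T_B^2)$, so (a) says that $\kappa=0$. Conditions (b), (c) and (d) say that $\delta^-\ge1$, $\delta^+\le1$ and $\delta^+\le\delta^-$. By Theorem~\ref{main}(iii), each is equivalent to (a). Finally, let $g=\{k_\gamma\}_{\gamma\in\La}$ be a frame. Since $D^+(\La)<\infty$, \eqref{L} means that $D_\la^\pm(\tau_g)=1$. Hence (a) implies (e) by Lemma~\ref{dom} and Theorem~\ref{main}(iii), and (e) implies (b) by Lemma~\ref{easy}(i).
\end{proof}

\section{Other applications}

In this section densities are taken with respect to Lebesgue or Haar measure.

\subsection{A space with two critical densities.}\label{example}
Let $PW_\beta\subset L^2(\R)$ consist of the functions with spectrum in $[-\beta/2,\beta/2]$, normalized so that the Nyquist density is $\beta$. Let $P_\beta$ be the projection onto it. For $0<\alpha<\beta$ let $\HH$ be the space of $h\in PW_\beta$ whose odd part lies in $PW_\alpha$. We claim that
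\[
\inf_{\La\text{ sampling}}D^-(\La)=\alpha,\qquad \sup_{\Gamma\text{ interpolating}}D^+(\Gamma)=\beta .
\]

Let $\mathcal Rh(x)=h(-x)$, and let $q\in L^2(\R)\cap C_0(\R)$ be the convolution kernel of $P_\beta-P_\alpha$. The projection onto $\HH$ is
\[
P=\tfrac12(P_\alpha+P_\beta)+\tfrac12(P_\beta-P_\alpha)\mathcal R,
\]
so $\norm{K_x}^2=(\alpha+\beta+q(2x))/2\in[\alpha,\beta]$. Thus (A1) and (A2) hold, and $\la(B)/\abs B\to(\alpha+\beta)/2$ uniformly. There is a Schwartz function $\xi$ with $h=h*\xi$ for all $h\in\HH$. By the Cauchy--Schwarz inequality, (A3) holds with $\omega(s)=C(1+s_+)^{-2}$.

The nonzero eigenvalues of $T_B$ are those of $1_BP1_B$. We use Szeg\H o's theorem~\cite[Chapter 8]{GS}: the compression to an interval $B$ of a bounded integrable Fourier multiplier $m\ge0$ has $(\abs{\{m>t\}}+o(1))\abs B$ eigenvalues above $t>0$, provided $\abs{\{m=t\}}=0$. Since $P_\alpha\le P\le P_\beta$, it gives
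\[
\alpha-o(1)\le N_B(t)/\abs B\le\beta+o(1),\qquad 0<t<1.
\]
If $B$ has fixed length and moves to infinity, the kernel $q(x+y)$ tends to zero in $L^2(B\times B)$. So $1_BP1_B$ differs by an operator of small norm from the compression of $\frac12(P_\alpha+P_\beta)$. By Szeg\H o's theorem again, $\liminf_BN_B(t)/\abs B=\alpha$ for $t>1/2$, and $\limsup_BN_B(t)/\abs B=\beta$ for $t<1/2$. Theorem~\ref{rkhs} now proves the claim.

\subsection{Exponential frames and Riesz sequences.}
Let $\Sigma\subset\R^n$ have finite positive measure. Exponential systems near the critical density $\abs\Sigma$ were constructed in~\cite{BV1,BV2}. Our results give them with explicit bounds: \emph{there are absolute constants $c,C>0$ such that, for $0<\eps<1$, the space $L^2(\Sigma)$ has a frame $\{e^{2\pi i\gamma\cdot}\}_{\gamma\in\La}$ with $D^+(\La)\le(1+\eps)\abs\Sigma$ and a Riesz sequence $\{e^{2\pi i\gamma\cdot}\}_{\gamma\in\Gamma}$ with $D^-(\Gamma)\ge(1-\eps)\abs\Sigma$, both with bounds $c\eps^2\abs\Sigma$ and $C\abs\Sigma$.}

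Let $k_x=\abs\Sigma^{-1/2}e^{2\pi ix\cdot}$ and $d\la=\abs\Sigma dx$. By (B) there is a frame $g=\{k_\gamma\}_{\gamma\in\La_0}$ with absolute bounds $A\le A'$. We may assume that its points are distinct, after a perturbation with $\sum\|k_\gamma-k_{\gamma'}\|^2$ small. The function $F(u)=\abs{\ip{k_u}{k_0}}^2$ is continuous and integrable, and $F(0)=1$. By the Bessel bound, $\La_0$ therefore has a bounded number of points in each unit cube. For a cube $Q$, Proposition~\ref{compare} used in both directions gives
\[
\abs{\tau_g(Q)-\la(Q)}\le\frac{\abs\Sigma}{A}\int_{\R^n}F(u)\,n_{\La_0}\big(Q\,\triangle\,(Q-u)\big)\,du .
\]
By dominated convergence this is $o(\abs Q)$, uniformly in the position of $Q$. Also $n_{\La_0}(Q)\le A'\tau_g(Q)$, because $\ip{S_g^{-1}k_\gamma}{k_\gamma}\ge1/A'$. It remains to tile $\R^n$ by large cubes and apply Corollary~\ref{discrete} with $\eps/(2A')$ in place of $\eps$.

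\subsection{Coherent systems on amenable groups.}
Let $G$ be a noncompact, second countable, unimodular amenable group with Haar measure $m$. Let $\pi$ be an irreducible square-integrable projective representation with formal degree $d_\pi$. Densities are computed on the translates $xF_n$ of a strong F\o lner sequence, that is, $m(F_nV\cap F_n^cV)/m(F_n)\to0$ for all compact $V$. Then \emph{for every unit vector $u$ and every $\eps>0$ there are a frame $\pi(\La)u$ with $D^+(\La)\le(1+\eps)d_\pi$ and a Riesz sequence $\pi(\Gamma)u$ with $D^-(\Gamma)\ge(1-\eps)d_\pi$.}

Indeed, $k_x=\pi(x)u$ is a continuous Parseval frame with respect to $d_\pi m$. Take a compact symmetric unit neighbourhood $V$ of large measure. A maximal disjoint family $\{x_jV\}$ gives a partition with $x_jV\subseteq X_j\subseteq x_jV^2$. Apply Theorem~\ref{select} and sum over cells. The cells that meet both $xF_n$ and its complement lie in $x(F_nV^4\cap F_n^cV^4)$, so they are negligible. This covers groups of exponential growth and arbitrary vectors, for which the frame measure formula used in~\cite{BV1,BV2} can fail~\cite{BeV}.

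\section{Final remark}

Some link between the two frames is needed in Theorem~\ref{main}(i). The standard basis of $\ell^2(\Z)$ has $\kappa=0$, yet it can be reindexed by any infinite subset of $\Z$. The extrema in Theorem~\ref{rkhs} need not be attained, as the Fock space shows~\cite{Seip}. When $\kappa>0$ one may also ask for the smallest \emph{upper} density of a sampling set and the largest \emph{lower} density of an interpolating set. Corollary~\ref{near} places these in $[\delta^-,1]$ and $[1,\delta^+]$, but we do not determine them.

\end{document}
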